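\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thmStructure}{Theorem \ref{thm:structure}}
\newtheorem*{thmExists}{Theorem \ref{thm:exists}}
\newtheorem*{thmNotPure}{Theorem \ref{thm:notPure}}
\newtheorem*{thmNoOrder}{Theorem \ref{thm:noOrder}}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\title{Internal Activity and Pure Order Ideals}
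\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley's Conjecture asserts that the $h$-vector of a matroid is a pure $\cO$-sequence.
Several approaches to it, including Dall's theory of internally perfect matroids, assign to each basis a monomial whose degree and support are read off from its internally passive elements.
We show that for every matroid representable over $\bbC$ such monomials can be chosen to form an order ideal, and we exhibit an ordered binary matroid for which they can never form a pure one.
We also give a matroid on $28$ elements for which the approaches of Dall, of Klee and Samper, and of Oh fail under every ordering of the ground set.
Finally, we classify the internally perfect matroids and settle Dall's conjectures about them.
Stanley's Conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

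Let $\cM$ be a matroid on a linearly ordered ground set $E$.
An element $x$ of a basis $B$ is internally passive if it can be exchanged for a smaller element to give another basis.
Comparing the sets of passive elements by inclusion defines the internal order of Las Vergnas \cite{LV}.
Its least element is the lexicographically first basis $B_0$, and the height of a basis is its number of passive elements.
Let $F$ be the set of nonloops outside $B_0$.
The passive elements of $B$ fall into two sets, $S(B)=B-B_0\subseteq F$ and $T(B)\subseteq B_0$.

An order ideal is a nonempty finite set $\cO\subseteq\bbN^F$ that is closed downward in the coordinatewise order.
The degree of a vector is its coordinate sum, and $\cO$ is pure if its maximal vectors all have the same degree.
We call $\cO$ \defn{faithful} if there is a bijection $\mu$ from the bases of $\cM$ to $\cO$ such that
\[
\deg\mu(B)=|S(B)|+|T(B)|\qquad\text{and}\qquad\supp\mu(B)=S(B).
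\]
For $X\subseteq F$, write $\cO|X$ for the set of vectors of $\cO$ supported in $X$.
We call $\cO$ \defn{hereditarily pure} if every $\cO|X$ is pure.

The number of bases of height $i$ is the entry $h_i$ of the $h$-vector of $\cM$; see \cite{Bj}.
A pure faithful order ideal therefore proves the following conjecture for $\cM$.

\begin{conjecture}[Stanley \cite{St}]
The $h$-vector of every matroid counts, by degree, the elements of some pure order ideal.
\end{conjecture}

The conjecture is known for cographic matroids \cite{Me}, cotransversal matroids \cite{Oh13} and positroids \cite{HLO}, among other classes.
Three lines of work approach it through faithful order ideals.
Klee and Samper \cite{KS} proved it in rank at most four, and proposed a refinement according to which every ordered matroid has a hereditarily pure faithful order ideal; see also \cite{Sa}.
Dall \cite{Da} introduced internally perfect matroids, whose internal orders are themselves such ideals.
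Recently Oh \cite{Oh26}, building on \cite{CDMPY}, constructed such an ideal whenever $B_0$ carries what he calls a fibre system.
He also found a graph whose breadth-first spanning tree carries none.
In each approach one is free to choose the ordering, so a failure for one ordering does not rule the approach out.

This paper examines how far these methods can go.
Our first result is that, in characteristic zero, faithfulness alone can always be achieved.

\begin{thmExists}
Every ordered matroid representable over $\bbC$ has a faithful order ideal.
\end{thmExists}

Our two main results concern purity.
The first imposes nothing on the monomials beyond their degrees and supports.
In particular, it asks for no compatibility with restrictions or with the internal order.

\begin{thmNotPure}
There is an ordered binary matroid of corank three that has no pure faithful order ideal.
\end{thmNotPure}

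The second shows that the three approaches above cannot be rescued by a good choice of ordering.

\begin{thmNoOrder}
There is a binary matroid of rank $11$ on $28$ elements that has no hereditarily pure faithful order ideal for any ordering of its ground set.
In particular, none of its bases carries a fibre system.
\end{thmNoOrder}

We also determine exactly which matroids Dall's method covers.

\begin{thmStructure}
An ordered matroid is internally perfect if and only if it can be built from a matroid of rank zero by the operations \textup{(R1)}, \textup{(R2)} and \textup{(R3)} of Section \ref{sec:structure}.
\end{thmStructure}

These results neither prove nor disprove Stanley's Conjecture, which allows order ideals that are not faithful.

In Section \ref{sec:prelim} we collect what we need about activities.
Section \ref{sec:structure} classifies the internally perfect matroids, and Section \ref{sec:exists} constructs faithful order ideals.
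The two main results are proved in Section \ref{sec:stanley}.
In Section \ref{sec:examples} we apply the classification to the conjectures of \cite{Da}: those on deletions and minors are false, while the one on doubled cycles with diagonals is true.

\section{Preliminaries: Matroids and the Internal Order}\label{sec:prelim}

Our matroid terminology follows \cite{Ox}.
We write $X+x$ and $X-x$ for adding and removing an element, $h(\cM;t)=\sum_i h_it^i$, and $[n]_t=1+t+\dots+t^{n-1}$.
When convenient, we identify a vector in $\bbN^F$ with a monomial in variables $x_f$.

\subsection{Passive elements}

\begin{lemma}\label{lem:passive}
Let $B$ be a basis.
Every element of $B-B_0$ is passive.
An element $x\in B\cap B_0$ is passive if and only if $B-x+y$ is a basis for some $y\in B_0-B$ with $y<x$.
\end{lemma}

\begin{proof}
Since $B_0$ is chosen greedily, each $z\in E$ is spanned by the elements $y\le z$ of $B_0$.
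So if $z$ lies outside the closure of $B-x$, then so does one such $y$.
For the first claim take $z=x$.
For the second, take for $z$ any smaller element that can replace $x$.
\end{proof}

Thus activities depend only on $B_0$ and its ordering.
Any ordered basis can be made into $B_0$ by listing it first.

For $f\in F$ let $P_f\subseteq B_0$ be the set such that $P_f+f$ is the fundamental circuit of $f$.
For $f\in S(B)$ let $T(B;f)$ be the longest final segment of $P_f$ contained in $T(B)$.
It never contains $\min P_f$, since $B$ is independent.
The basis $B$ is \defn{perfect} if $T(B)$ is the disjoint union of the sets $T(B;f)$ for $f\in S(B)$.
The ordered matroid $\cM$ is (\defn{internally}) \defn{perfect} if all of its bases are perfect.

This agrees with the definition in \cite{Da}, where $T(B;f)$ is $T(B_f)$ for the first basis $B_f$ containing $T(B)+f$.
Indeed, $B_f=B_0-e+f$ with $e=\max(P_f-T(B))$, and $T(B_f)=\{x\in P_f: x>e\}$.

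\subsection{Counting by support}

For an independent set $I\subseteq F$ put $\Gamma_I=(\cM/I)|B_0$.
The bases $B$ with $S(B)=I$ correspond to the bases $B-I$ of $\Gamma_I$.
By Lemma \ref{lem:passive}, $T(B)$ is the set of passive elements of $B-I$ in $\Gamma_I$.
This decomposition is due to Klee and Samper \cite{KS}, and it gives the following criterion.

\begin{lemma}\label{lem:faithful}
For an order ideal $\cO\subseteq\bbN^F$ the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\cO$ is faithful;
\item all supports in $\cO$ are independent, and for each independent $I\subseteq F$ the vectors with support $I$ have degree generating function $t^{|I|}h(\Gamma_I;t)$;
\item for each $X\subseteq F$, the degree generating function of $\cO|X$ is $h(\cM|(B_0\cup X);t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence of (i) and (ii) is the preceding observation.
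Summing over $I\subseteq X$ gives (iii), and M\"obius inversion recovers (ii).
\end{proof}

\section{The Structure of Internally Perfect Matroids}\label{sec:structure}

Let $\cM'$ have ordered initial basis $B_0'$.
Each of the following operations produces a matroid $\cM$ with initial basis $B_0=B_0'+b$, in which the new element $b$ is largest.
\begin{enumerate}[label=(R\arabic*)]
\item Take the direct sum with a loopless rank-one matroid containing $b$.
\item Choose $a\in B_0'$ that is one of the two smallest elements of every set $P_f$ of $\cM'$ containing it.
Take the parallel connection at $a$ with a loopless rank-two matroid that has basis $\{a,b\}$ and no other element parallel to $a$.
\item Choose a nonempty set $Q$ of mutually parallel nonloops outside $B_0'$, and put $b$ in series with $Q$.
That is, $\cM/b=\cM'$, the set $Q+b$ is a cocircuit of $\cM$, and the elements of $Q$ are parallel in $\cM$.
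\end{enumerate}

\begin{theorem}\label{thm:structure}
An ordered matroid is internally perfect if and only if it can be built from a matroid of rank zero by the operations \textup{(R1)}, \textup{(R2)} and \textup{(R3)}.
\end{theorem}

Throughout the proof, $b=\max B_0$ and $Q=\{f\in F:b\in P_f\}$.
Thus $Q+b$ is a cocircuit, whose complement is the hyperplane $H$ spanned by $B_0-b$.

\begin{lemma}\label{lem:operations}
If $\cM$ arises from $\cM'$ by one of the three operations, then $\cM$ is perfect if and only if $\cM'$ is.
\end{lemma}

\begin{proof}
This is clear for (R1).
In the other cases we compare the bases $B$ of $\cM$ with bases $B'$ of $\cM'$ using Lemma \ref{lem:passive}.

For (R2), the bases are of two kinds.
If $B=B'+z$ with $z\in Q+b$, then $T(B)=T(B')$, and $T(B;z)=\emptyset$ when $z\in Q$.
So $B$ is perfect exactly when $B'$ is.
Otherwise $B=B'-a+z+z'$, where $a\in B'$ and $z,z'\in Q+b$ are not parallel.
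As $z$ and $z'$ span $a$, we have
\begin{equation}\label{eq:R2}
T(B)-b=T(B')-a.
\end{equation}
If $z=b$, then $b$ can be exchanged for $a$, so $b\in T(B)$ and $T(B;z')=\{b\}$.
If $b\notin B$, then $T(B;z)=T(B;z')=\emptyset$.
For $f\in S(B')$, the condition on $a$ ensures that $a$ can occur in $T(B';f)$ only as its least element.
Hence $T(B;f)=T(B';f)-a$, and $B$ is perfect if $B'$ is.

For (R3), first let $B=B'+z$ with $B'\cap Q=\emptyset$ and $z\in Q+b$.
Again $T(B)=T(B')$, and $T(B;z)=\emptyset$ when $z\in Q$.
The remaining bases are $B=B'+b$ with $B'\cap Q=\{f\}$.
Some $y\in B_0'$ extends $B'-f$ to a basis of $H$, so $B-b+y$ is a basis and $b$ is passive.
Therefore $T(B)=T(B')+b$ and $T(B;f)=T(B';f)+b$, while the other segments are unchanged.
In both cases $B$ is perfect exactly when $B'$ is.
\end{proof}

\begin{lemma}\label{lem:pairs}
If $\cM$ is perfect and $f,g\in Q$ are distinct and not parallel, then $|P_f\cup P_g|=2$.
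\end{lemma}

\begin{proof}
The dual $\cN$ of $\Gamma_{\{f,g\}}$ has rank two, and its set of nonloops is $P_f\cup P_g$.
Each basis $\{p,q\}$ of $\cN$ gives a basis $B=B_0-p-q+f+g$ of $\cM$.
If $\{p,q\}$ avoids $b$, then $b$ can be exchanged in $B$ for $p$ or for $q$.
Then $b$ lies in both $T(B;f)$ and $T(B;g)$, which is impossible.

So $b$ is a coloop of $\cN$, and $K=(P_f\cup P_g)-b$ is a parallel class of $\cN$.
Take $p=b$ and $q=\min K$.
Then $K-q\subseteq T(B)$, whereas $T(B;f)$ and $T(B;g)$ are empty.
Hence $|K|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemma \ref{lem:operations} and induction, it suffices to show that a perfect matroid of positive rank is the result of one of the operations.
If $P_f=\{b\}$ for all $f\in Q$, it is the result of (R1).
If not, and the elements of $Q$ are mutually parallel, it is the result of (R3).

In the remaining case, Lemma \ref{lem:pairs} gives an $a\in B_0-b$ with $P_f\subseteq\{a,b\}$ for all $f\in Q$ and $P_g=\{a,b\}$ for some $g\in Q$.
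Then $\cM$ is the parallel connection at $a$ of $\cM'=\cM|H$ and $\cM|(Q+a+b)$.
It remains to check the condition on $a$.

Suppose that $f\in F\cap H$, that $a\in P_f$, and that the two smallest elements $c<c'$ of $P_f$ both precede $a$.
Put $B'=B_0-b-c+f$ and $B=B'-a+b+g$.
Equation \eqref{eq:R2} did not use the condition on $a$, so it gives $c'\in T(B)$.
But $c'\notin T(B;f)$ because $a\notin T(B)$, and $c'\notin P_g$.
Thus $B$ is not perfect, a contradiction.
\end{proof}

\begin{corollary}
A $3$-connected internally perfect matroid has rank at most two.
\end{corollary}

\begin{proof}
After each operation the cocircuit $Q+b$ has rank at most two.
In rank at least three, $(Q+b,H)$ is therefore a $1$- or $2$-separation.
\end{proof}

\section{Faithful Order Ideals}\label{sec:exists}

Perfection is thus very restrictive.
Faithful order ideals are much more common, as we now show using power ideals.
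The comparison of power ideals with monomial ideals follows an idea of Postnikov and Shapiro \cite{PS}.
We need the following result, which goes back to Dyn and Ron \cite{DR} and is the case $k=-1$ in \cite{AP}.

\begin{theorem}[\cite{AP,DR}]\label{thm:power}
Let $L\subseteq\bbC^n$ be a subspace, and let $\Gamma$ be the matroid whose circuits are the minimal supports of nonzero vectors of $L$.
Let $J(L)\subseteq\Sym(L)$ be the ideal generated by the powers $v^{|\supp v|}$ for $0\ne v\in L$.
Then $\Sym(L)/J(L)$ has Hilbert series $h(\Gamma;t)$.
\end{theorem}

\begin{theorem}\label{thm:exists}
Every ordered matroid representable over $\bbC$ has a faithful order ideal.
\end{theorem}

\begin{proof}
Represent $B_0$ by the standard basis of $\bbC^{B_0}$ and each $f\in F$ by a vector $v_f$.
For independent $I\subseteq F$, let $L_I$ be the span of the $v_f$ with $f\in I$.
The circuits of $\Gamma_I$ are the minimal supports of nonzero vectors of $L_I$.
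Identify $\Sym(L_I)$ with $\bbC[x_f:f\in I]$ by sending $v_f$ to $x_f$.

Fix one term order on $\bbC[x_f:f\in F]$.
Let $\Delta_I$ be the set of monomials in the variables indexed by $I$ that lie outside the initial ideal of $J(L_I)$, and put
\[
\cO=\bigcup_I\Big(\prod_{f\in I}x_f\Big)\Delta_I .
\]
By Theorem \ref{thm:power}, this set has the counts required in Lemma \ref{lem:faithful}(ii).

To see that $\cO$ is an order ideal, let $m\in\Delta_I$ and $f\in I$.
If $x_f$ divides $m$, then $m/x_f\in\Delta_I$.
If not, then $m\in\Delta_{I-f}$, because $J(L_{I-f})\subseteq J(L_I)$.
In either case, dividing $m\prod_{g\in I}x_g$ by $x_f$ gives an element of $\cO$.
\end{proof}

\section{Faithful Order Ideals and Stanley's Conjecture}\label{sec:stanley}

Both main results use series extensions of the dual Fano matroid $F_7^*$.
Partition $B_0$ into nonempty sets $A_{12},A_{13},A_{23},W$ of sizes $a_{12},a_{13},a_{23},w$.
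These double subscripts are unordered, and $\{i,j,k\}=\{1,2,3\}$ throughout the section.
Let $\cM(a_{12},a_{13},a_{23};w)$ be the binary matroid with initial basis $B_0$ and $F=\{1,2,3\}$ in which
\[
P_i=A_{ij}\cup A_{ik}\cup W .
\]
Its rank is $r=a_{12}+a_{13}+a_{23}+w$.

Let $\theta_{p,q,s}(t)$ be the $h$-polynomial of the graph formed by three internally disjoint paths of lengths $p,q,s$ with common ends.
Deletion and contraction along the first path give
\begin{equation}\label{eq:theta}
\theta_{p,q,s}(t)=[p]_t[q+s]_t+t^p[s]_t[q]_t .
\end{equation}
Hence $t^2\theta_{p,q,s}(t)$ counts by degree the positive vectors lying below $(p,q+s)$ or $(p+s,q)$.
Reversing the coefficients of $\theta_{p,q,s}$ gives
\begin{equation}\label{eq:reversed}
\frac{2-t^p-t^q-t^s+t^{p+q+s}}{(1-t)^2}.
\end{equation}

The symmetric difference of $P_i$ and $P_j$ is $A_{ik}\cup A_{jk}$, and that of $P_1,P_2,P_3$ is $W$.
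It follows that
\begin{equation}\label{eq:gammas}
\begin{aligned}
h(\Gamma_{\{i\}};t)&=[r-a_{jk}]_t,\\
h(\Gamma_{\{i,j\}};t)&=\theta_{a_{ik},\,a_{jk},\,a_{ij}+w}(t),\\
h(\Gamma_F;t)&=[w]_t\,\theta_{a_{12},a_{13},a_{23}}(t).
\end{aligned}
\end{equation}

\subsection{An obstruction to purity}

\begin{theorem}\label{thm:notPure}
The ordered matroid $\cM(4,5,6;1000)$ has no pure faithful order ideal.
\end{theorem}

We prove this through a sequence of lemmas.
Suppose that $\cO\subseteq\bbN^3$ is pure and faithful.
By \eqref{eq:gammas} its maximal vectors have degree $r=1015$.
Exactly two of them have full support, exactly two have support $\{i,j\}$ for each pair, and none has support of size one.

In any one degree, $\cO$ has at most $\theta_{4,5,6}(1)=74$ vectors with a given support.
A vector with two coordinates at least $m$ lies above $m$ vectors that share its support and have a common degree.
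So no vector of $\cO$ has two coordinates exceeding $74$.
Each maximal vector therefore has one \defn{long} coordinate, of size at least $867$, and two \defn{short} ones, of size at most $74$.

\begin{lemma}\label{lem:triple}
The two maximal vectors $u,v$ of full support can be named so that one of the following holds, with $\{\alpha,\beta,\gamma\}=\{4,5,6\}$.
\begin{enumerate}[label=\upshape(\Roman*)]
\item Both are long in the same coordinate $i$, with $(u_j,u_k)=(\alpha,\beta+\gamma)$ and $(v_j,v_k)=(\alpha+\beta,\gamma)$.
\item They are long in different coordinates.
The short coordinates of $u$ are $\alpha$ and $\beta$, and those of $v$ are $\gamma$ and $\alpha+\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By purity, every vector of $\cO$ with full support lies below $u$ or $v$.

Suppose both are long in coordinate $i$.
Let $\Sigma$ be the set of positive vectors below $(u_j,u_k)$ or $(v_j,v_k)$, with degree generating function $\Sigma(t)$.
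Up to degree $800$, the vectors of full support are counted by $t\Sigma(t)/(1-t)$.
Comparison with \eqref{eq:gammas} gives $\Sigma(t)=t^2\theta_{4,5,6}(t)$.
So $\Sigma$ has two elements of top degree $15$, and these must be $(u_j,u_k)$ and $(v_j,v_k)$.
They can be written as in (I) for some positive $\alpha,\beta,\gamma$.
Then $\theta_{\alpha,\gamma,\beta}=\theta_{4,5,6}$, and \eqref{eq:reversed} gives $\{\alpha,\beta,\gamma\}=\{4,5,6\}$.

Now suppose they are long in different coordinates.
Let their short coordinates be $\alpha,\beta$ and $\gamma,\delta$, where $\alpha+\beta\le\gamma+\delta$.
A vector below both $u$ and $v$ has degree at most $222$.
Counting the vectors of full support in the top $200$ degrees, from the top down, therefore gives
\[
(1-t^\alpha)(1-t^\beta)+(1-t^\gamma)(1-t^\delta)\equiv 2-t^4-t^5-t^6+t^{15}\pmod{t^{200}}.
\]
Both sides have degree less than $200$, so they are equal.
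Thus $\{\alpha+\beta,\gamma+\delta,4,5,6\}$ and $\{\alpha,\beta,\gamma,\delta,15\}$ are equal as multisets.
This forces $\gamma+\delta=15$ and then $\alpha+\beta\in\{\gamma,\delta\}$.
We may assume $\alpha+\beta=\delta$, which gives (II).
\end{proof}

\begin{lemma}\label{lem:spacing}
The two maximal vectors with support $\{i,j\}$ have their nonzero coordinates at least $4$, and they differ by at least $4$ in each of these coordinates.
\end{lemma}

\begin{proof}
By \eqref{eq:reversed} and \eqref{eq:gammas} there are eight vectors of degree $r-3$ with support $\{i,j\}$.
None lies below $u$ or $v$, since $u_k,v_k\ge4$.
Each of the two maximal vectors with support $\{i,j\}$ lies above at most four of them.
So each lies above exactly four, and the two sets of four are disjoint.
These two facts are the assertions of the lemma.
\end{proof}

For an ordered pair $(i,j)$, let $\ell(i,j)$ be the largest $j$th coordinate of a maximal vector that is long in coordinate $i$.
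Such a vector exists, because $x_i^{r-a_{jk}}\in\cO$.

\begin{lemma}\label{lem:widths}
The numbers $\ell(i,j)$ have the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item Each $\ell(i,j)$ is zero or at least $4$, and $\ell(i,j)$ and $\ell(i,k)$ are not both zero.
\item $\ell(i,j)+\ell(j,i)=15-a_{ij}$.
In particular, $\ell(i,j)\ge9$ implies $\ell(j,i)=0$.
\item If $\ell(i,j)$ and $\ell(j,i)$ are both positive, then every $z\in\cO$ has $z_i\le a_{ik}$ or $z_j\le a_{jk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every maximal vector has at least two nonzero coordinates, and these are at least $4$ by Lemmas \ref{lem:triple} and \ref{lem:spacing}.
This gives (a).

Write $p=a_{ik}$, $q=a_{jk}$ and $s=a_{ij}+w$.
The number of vectors of $\cO$ of degree $500$ with support $\{i,j\}$ is $\ell(i,j)+\ell(j,i)$.
By \eqref{eq:theta} and \eqref{eq:gammas} it is also $p+q=15-a_{ij}\le 11$.
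Together with (a), this gives (b).

In (c), both $\ell(i,j)$ and $\ell(j,i)$ are at most $7$.
By Lemma \ref{lem:spacing}, the two maximal vectors with support $\{i,j\}$ are then long in different coordinates.
By the first line of \eqref{eq:gammas}, every $z\in\cO$ has $z_i\le r-q$ and $z_j\le r-p$.
So the vector that is long in coordinate $i$ has $j$th coordinate at least $q$, and the other has $i$th coordinate at least $p$.
By (b), equality holds in both cases, and the two vectors are $(r-q,q)$ and $(p,r-p)$.

There are $pq+qs+ps=\theta_{p,q,s}(1)$ positive vectors below these two, so they account for all of $\cO$ with support $\{i,j\}$.
In particular $x_i^{p+1}x_j^{q+1}\notin\cO$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notPure}]
We exclude the two cases of Lemma \ref{lem:triple} using parts (a)--(c) of Lemma \ref{lem:widths}.

In case (I) we have $\ell(i,j)\ge\alpha+\beta\ge9$ and $\ell(i,k)\ge\beta+\gamma\ge9$.
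By (b),
\[
\gamma\ge a_{ij},\qquad \alpha\ge a_{ik},\qquad \ell(j,i)=\ell(k,i)=0 .
\]
By (a), $\ell(j,k)$ and $\ell(k,j)$ are positive.
So by (c), every $z\in\cO$ has $z_j\le a_{ij}$ or $z_k\le a_{ik}$.
Taking $z=u$ gives $\alpha\le a_{ij}$, and taking $z=v$ gives $\gamma\le a_{ik}$.
Hence $a_{ij}\le\gamma\le a_{ik}\le\alpha\le a_{ij}$, contradicting $a_{ij}\ne a_{ik}$.

In case (II), name the coordinates so that $v$ is long in coordinate $k$, with $v_i=\gamma$ and $v_j=\alpha+\beta$.
Then $\ell(k,j)\ge\alpha+\beta\ge9$, so (b) gives $\gamma\ge a_{jk}$ and $\ell(j,k)=0$.
Thus $u$ is not long in coordinate $j$, and so it is long in coordinate $i$.
The vectors $u$ and $v$ show that $\ell(i,j)$, $\ell(i,k)$ and $\ell(k,i)$ are positive, and $\ell(j,i)$ is positive by (a).
So (c) applies to both $\{i,j\}$ and $\{i,k\}$.
Taking $z=u$ gives $\alpha,\beta\le a_{jk}\le\gamma$, whence $\gamma=6$.
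Taking $z=v$ gives $\gamma\le a_{ik}$ and $\gamma\le a_{ij}$.
Hence $a_{ij}=a_{ik}=6$, again a contradiction.
\end{proof}

\subsection{An obstruction for every ordering}

For hereditary purity, much smaller parameters suffice.

\begin{lemma}\label{lem:small}
The ordered matroid $\cM(1,1,1;2)$ has no hereditarily pure faithful order ideal.
\end{lemma}

\begin{proof}
Suppose $\cO$ is one.
The three polynomials in \eqref{eq:gammas} are
\[
[4]_t,\qquad 1+2t+2t^2+2t^3,\qquad 1+3t+2t^2 .
\]
So $\cO|\{i,j\}$ is pure of degree five, and it contains $x_i^4$ but not $x_i^5$.
Hence it contains $x_i^4x_j$, and likewise $x_ix_j^4$.
The divisors of these two monomials supply all seven elements with support $\{i,j\}$.
Thus $x_i^2x_j^2\notin\cO$.

Put $m=x_1x_2x_3$.
All three monomials $x_im$ lie in $\cO$.
Exactly two multiples of $m$ in $\cO$ have degree five, and by the previous paragraph each has the form $x_i^2m$.
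So one of the $x_im$ is maximal, and $\cO$ is not pure.
\end{proof}

Let $\cM_1$ be obtained from $F_7^*$ by replacing every element with a series pair.
Let $\cM_2$ be obtained from $\cM_1$ by replacing every element with a parallel pair.
Then $\cM_2$ is binary, of rank $11$, on $28$ elements.

\begin{theorem}\label{thm:noOrder}
The matroid $\cM_2$ has no hereditarily pure faithful order ideal for any ordering of its ground set.
In particular, none of its bases carries a fibre system.
\end{theorem}

\begin{proof}
Fix an ordering, and suppose that $\cO$ is faithful and hereditarily pure.
The initial basis $B_0$ meets all but three of the parallel pairs.
Choose an element from each of these three, call them $1,2,3$, and identify $\cM_1$ with the restriction to $B_0\cup\{1,2,3\}$.

The series classes of $1,2,3$ form a basis of $F_7$.
In that basis the other four points have coordinates $110$, $101$, $011$ and $111$.
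So $B_0$ consists of the series partners of $1,2,3$ and four series pairs, which play the roles of $A_{12},A_{13},A_{23}$ and $W$.
Let $Z\subseteq B_0$ consist of the three partners and one element of each $A_{ij}$.
Then $\cM_1/Z$, with initial basis $B_0-Z$, is $\cM(1,1,1;2)$.

Let $Z'$ be the set of parallel copies in $\cM_2$ of the elements of $Z$.
For $z\in Z'$ we have $h(\Gamma_{\{z\}};t)=1$, so $x_z^2\notin\cO$.
Let $\cO'$ be the set of monomials $m$ in $x_1,x_2,x_3$ with $m\prod_{z\in Z'}x_z\in\cO$.

For $I\subseteq\{1,2,3\}$, the matroid $\Gamma_{I\cup Z'}$ of $\cM_2$ is the matroid $\Gamma_I$ of $\cM_1/Z$ with the elements of $Z$ added as loops.
By Lemma \ref{lem:faithful}(ii), $\cO'$ is a faithful order ideal for $\cM_1/Z$.
If $m$ is maximal in $\cO'|X$, then $m\prod_{z\in Z'}x_z$ is maximal in $\cO|(X\cup Z')$.
So $\cO'$ is hereditarily pure, contradicting Lemma \ref{lem:small}.

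For the last assertion we use \cite[Theorem 1.2]{Oh26}: if a basis $B_0$ of a matroid $\cM$ carries a fibre system, then its relaxed coparking functions form a pure order ideal $\cO$ with degree generating function $h(\cM;t)$.
The fibre at a stratum is constrained only by the strata below it, and a vector supported in $X$ can fire only strata contained in $X$.
Hence $\cO|X$ consists of the relaxed coparking functions of a fibre system on $\cM|(B_0\cup X)$.
By the same theorem and Lemma \ref{lem:faithful}(iii), $\cO$ is hereditarily pure and faithful.
\end{proof}

\section{Perfect Matroids: Examples and Counterexamples}\label{sec:examples}

An unordered matroid is called perfect if it is perfect for some ordering.
Dall \cite[Section 4]{Da} conjectured that this class is closed under deletion, and hence under minors.
Both conjectures fail already in rank three, despite the computational evidence reported there.

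\begin{example}
Let $\cM$ consist of two four-point lines meeting in a point $a$.
It is obtained from the coloop $a$ by applying (R2) twice at $a$, so it is perfect.
The deletion $\cM\setminus a$ is the rank-three matroid $R_6$ with two disjoint three-point lines $\{p_1,p_2,p_3\}$ and $\{q_1,q_2,q_3\}$.

For any ordering of $R_6$ we may assume by symmetry that $B_0=\{p_1,p_2,q_1\}$ and $p_1<p_2$.
The basis $B=\{p_2,q_2,q_3\}$ has $T(B)=\{p_2\}$.
Since $P_{q_2}=P_{q_3}=B_0$, the sets $T(B;q_2)$ and $T(B;q_3)$ are equal, so they cannot partition $T(B)$.
Thus $R_6$ is not perfect for any ordering.
\qed
\end{example}

The remaining conjecture, from \cite[Section 6]{Da}, concerns the following family.
For $n\ge3$, take the cycle on the vertices $1,\dots,n$ with every edge doubled, and add a set $D$ of edges of the form $(1,j)$.
Let $\cN_{n,D}$ be represented by the columns
\[
e_1=(2,1,0,\dots,0),\quad e_2=(1,1,0,\dots,0),\quad e_3=e_4=(3,1,0,\dots,0),
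\]
followed by the signed incidence vectors of the edges in lexicographic order.

\begin{proposition}
The ordered matroid $\cM=\cN_{n,D}^*$ is internally perfect for all $n$ and $D$.
\end{proposition}

\begin{proof}
The set $F$ is the basis of $\cN_{n,D}$ chosen greedily from the end.
It consists of $e_4$, the last copy $f_i$ of $(i,i+1)$ for $2\le i<n$, and the last copy $f_n$ of $(1,n)$.
An element $b\in B_0$ lies in $P_f$ exactly when $f$ occurs in the expansion of $b$ in the basis $F$.
In particular, every $P_f$ contains $e_1$ and $e_2$.

Contract the elements $b$ of $B_0-\{e_1,e_2\}$ from $\cM$ in decreasing order; in $\cN_{n,D}$ they are deleted.
If $b$ is $e_3$, or is the other copy of some $f_i$ with $i<n$, then $Q=\{f:b\in P_f\}$ has one element.
If $b$ is an edge $(1,j)$, then $Q=\{f_j,\dots,f_n\}$.
At that stage the vertices $j+1,\dots,n$ have degree two, so the elements of $Q$ are in series in the dual and parallel in the current matroid.
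Each contraction therefore reverses an instance of (R3).
What remains has rank two, and so can be built by (R1) and (R2).
Theorem \ref{thm:structure} completes the proof.
\end{proof}

\end{document}
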